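# Logarithmic Regret in the Dynamic and Stochastic Knapsack Problem without Regularity Conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arlotto and Xie proved that the regret in the $n$-period dynamic and stochastic knapsack problem is $O(\log n)$ when the rewards are equal and the weight density is regular near zero. We study what remains true without these hypotheses. For every capacity and every joint law of weights and rewards in $[0,\infty]\times[0,1]$, the regret is at most $\frac14\log n+C$ in logarithmic mean over the horizon. Here $C$ is absolute and $\frac14$ is best possible. The averaging cannot be omitted, since one fixed distribution can have polynomial regret at infinitely many horizons. For equal rewards, we characterize the distributions for which the logarithmic bound holds uniformly at all small capacity ratios, and we find the exact constant. We also prove the two conjectures of Arlotto and Xie, one on their whole class and the other for densities of power type. The upper bounds come from one explicit threshold policy.

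## 1. Introduction

In the dynamic and stochastic knapsack problem, $n$ items are offered one at a time to a decision maker whose knapsack has capacity $c>0$. The weight-reward pairs are independent copies of $(W,R)\in[0,\infty]\times[0,1]$, whose law is known. The value $W=\infty$ represents a period with no arrival. Each pair is observed on arrival, and the item is then accepted or rejected for good. Any bounded rewards fit this model after scaling.

Let $V_n(c)$ be the largest expected reward of a feasible online policy, possibly randomized. Let $P_n(c)$ be the expected reward of a prophet who sees all the items in advance. Pricing capacity at any rate $\lambda>0$ gives

$$V_n(c)\le P_n(c)\le U_n(c):=\inf_{\lambda>0}\{\lambda c+n\,\mathbb E(R-\lambda W)_+\}.\tag{1}$$

We study the *regret* and the larger *residual*,

$$\operatorname{Reg}_n(c)=P_n(c)-V_n(c),\qquad \Delta_n(c)=U_n(c)-V_n(c).$$

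In the *equal-reward model*, $R=1$, an item arrives with probability $p\in(0,1]$, and its weight has a continuous distribution $F$. Put $S(v)=p\int_0^v w\,dF(w)$. If $nS(\epsilon)=c$, then $U_n(c)=npF(\epsilon)$, which is the prophet upper bound of Arlotto and Xie (2020). Their theorem concerns the following distributions.

**Definition 1 (Typical class).** A distribution $F$ with continuous density $f$ is *typical* if there are $\bar w>0$ and $\lambda,\gamma\in(0,1)$ such that, on $(0,\bar w)$:

1. $F(\lambda w)/F(w)\le\gamma$;
2. $w^3f(w)$ is nondecreasing.

For typical $F$ and fixed $c$, they prove that $\Delta_n(c)=O(\log n)$. Their policy $\widehat\pi$ uses the weight threshold $\min\{x,\sup\{h:kS(h)\le x\}\}$ when capacity $x$ and $k$ periods remain. They conjecture that, for broad classes of distributions, $U_n-P_n=O(1)$ and $\widehat\pi$ is within $O(1)$ of optimal.

Our main result needs no density, continuity, or equality of rewards.

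**Theorem 1 (Logarithmic regret for every distribution).** *There is an absolute constant $C$ such that, for every law of $(W,R)$, every $c>0$, and every $n\ge1$,*

$$\frac1n\sum_{k=1}^n\Delta_k(c)\le C(1+\log n),\qquad \frac1c\int_0^c\Delta_n(x)\,dx\le C(1+\log n),\tag{2}$$

*and*

$$\sum_{k=1}^n\frac{\Delta_k(c)}k\le\frac18\log^2n+C(1+\log n).\tag{3}$$

*The constant $\frac18$ cannot be lowered, even for the regret in the equal-reward model.*

Since $\sum_{k\le n}(\log k)/(4k)=\frac18\log^2n+O(1)$, inequality (3) says that $\Delta_k\le\frac14\log k+O(1)$ in logarithmic mean. In particular, $\liminf_n\operatorname{Reg}_n(c)/\log n\le\frac14$ in every instance. By (2), the regret is at most $C\delta^{-1}(1+\log n)$ outside a fraction $\delta$ of the horizons $k\le n$, and likewise outside a fraction $\delta$ of the capacities.

One would like a logarithmic bound at every horizon. That statement is false, even under the first condition of Definition 1.

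**Theorem 2 (Exceptional horizons).** *In the equal-reward model with $p=c=1$, let $\alpha>0$. There is a distribution $F$, with a smooth density on $(0,\infty)$ and $F(w)\asymp w^\alpha$ near zero, such that*

$$\limsup_{n\to\infty}n^{-1/(2\alpha+2)}\operatorname{Reg}_n(1)>0.$$

The exponent is optimal: when $F(w)\asymp w^\alpha$, the bound of Rhee and Talagrand (1991) gives regret $O(n^{1/(2\alpha+2)})$.

Our last theorem gives conditions under which there are no exceptional horizons. In the equal-reward model, when $S(w)>0$ and $F'(w)\in[0,\infty]$ exists, define

$$\kappa(w)=\frac{\operatorname{Var}(W\mathbf 1\{W\le w\})}{2p\,w^3F'(w)}\in[0,\infty].\tag{4}$$

**Theorem 3 (Every horizon, and exact constants).** *Consider the equal-reward model.*

**(a)** *The following statements are equivalent.*

- *There are $s_0>0$ and $M<\infty$ such that $\Delta_n(c)\le M(1+\log n)$ for all $n$ and all $c\le s_0n$.*
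- *For some $s_1>0$, the function $\kappa$ is essentially bounded on $\{w:0<S(w)<s_1\}$.*

*If $F'>0$ almost everywhere on such a set, the equivalence also holds with $\operatorname{Reg}_n$ in place of $\Delta_n$.*

**(b)** *Every typical $F$ satisfies the statements in (a). Moreover, for some $s_0>0$, the gap $U_n(c)-P_n(c)$ is bounded uniformly over all $n$ and $c\le s_0n$.*

**(c)** *Fix $c$. If $F$ has a density $f$ that is regularly varying at zero with index $\alpha-1$, where $\alpha\ge0$, then $U_n(c)-P_n(c)=O(1)$ and*

$$\operatorname{Reg}_n(c)\sim\frac{\log n}{2(\alpha+1)(\alpha+2)}.$$

*If $f(w)=Bw^{\alpha-1}\{1+O(1/|\log w|)\}$ as $w\downarrow0$, with $B,\alpha>0$, then the two sides differ by $O(1)$, and $\widehat\pi$ earns $V_n(c)-O(1)$.*

**(d)** *For every $F$ and almost every $s\in(0,S(\infty))$, one has $\operatorname{Reg}_n(ns)/\log n\to\kappa(\epsilon)<\infty$, where $S(\epsilon)=s$.*

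For uniform weights, (c) gives the known expansion $\frac1{12}\log n+O(1)$. For $F(w)=1/\log(e/w)$ on $(0,1]$, which is not typical, it applies with $\alpha=0$ and gives $\operatorname{Reg}_n\sim\frac14\log n$. This example proves the last assertion of Theorem 1.

### Organization of the paper

Section 2 discusses earlier work. Section 3 splits the reward into layers and estimates the prophet's value. Section 4 introduces the policy and bounds its loss in each layer. Sections 5, 6, and 7 prove Theorems 1, 3, and 2, respectively, and Section 8 lists open questions. Unless stated otherwise, $C$ and the constants implied by $\asymp$ are absolute and may change from line to line. We write $y_-=\max\{-y,0\}$.

## 2. Literature review: regret bounds and their hypotheses

For equal rewards and fixed capacity, first-order asymptotics are due to Coffman et al. (1987) and Bruss and Robertson (1991). Rhee and Talagrand (1991) analyzed a static threshold. Arlotto and Xie (2020) obtained logarithmic regret on the typical class, and Jiang and Zhang (2020) extended the result to several resources, again under regularity conditions. Arlotto, Kuo, and Xie (2026) prove central limit theorems for a subclass of the typical distributions, using the same logarithmic bound.

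The uniform case is equivalent to the online selection of a monotone subsequence. For that problem, Seksenbayev (2018) and Gnedin and Seksenbayev (2021) found the constant $\frac1{12}$.

With random rewards and capacity proportional to $n$, logarithmic upper and lower bounds under distributional assumptions appear in Lueker (1998) and Bray (2025). Chen and Wang (2025) weaken the assumptions needed for reoptimization. Finitely supported multi-secretary problems have bounded regret (Arlotto and Gurvich 2019). At degenerate capacities, the regret can be of order $\log^2n$ (Besbes et al. 2025, Jiang et al. 2025, Zhang 2026a) or polynomial (Besbes et al. 2025, Zhang 2026b). Theorem 1 shows that, with one resource, such capacities are rare whatever the distribution. We know of no earlier logarithmic bound that holds for all laws.

Arlotto, Kuo, and Xie (2026) also cite a paper titled *Online resource allocation: Logarithmic corrections and constant optimality gaps*. We have not been able to consult it. Its title suggests possible overlap with Theorem 3(c) and (d).

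Several of our tools adapt known ideas. The reserve in our policy is related to the conservative treatment of gaps in Besbes et al. (2025). The supermartingale in Section 4 is a mixture in the sense of Robbins (1970), and its leading term has the form of the bound of Kingman (1962). The lower bound in Section 6 uses martingale duality, as in Brown et al. (2010). Section 7 uses the two-scenario argument of Arlotto and Gurvich (2019, Lemma 1), arranged so that one distribution is hard at infinitely many scales.

## 3. The prophet upper bound, layer by layer

Items of weight zero add the same amount to $U_n$, $P_n$, and $V_n$, so we treat them as non-arrivals. Let $I=W/R\ge W$ be the *ratio* of an item, with $I=\infty$ if $R=0$ or $W=\infty$.

We may assume that $I$ has no finite atoms. This holds in the equal-reward model. For Theorem 1, replace $R$ by $R(1-\eta\Theta)$, where $\Theta$ is an independent uniform variable on $(0,1)$. This does not increase $V_k$, and it lowers $U_k$ by at most $k\eta$. The constants in Theorem 1 are absolute, so we can let $\eta\downarrow0$ at the end.

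Define the continuous functions

$$H(v)=\mathbb E[R;I\le v],\qquad S(v)=\mathbb E[W;I\le v]=\int_0^vu\,dH(u),\qquad m(v)=\int_0^vu\,dS(u),$$

$$\sigma^2(v)=m(v)-S(v)^2,\qquad Q(v)=\int_0^v\frac{m(u)}{u^2}\,du=S(v)-\frac{m(v)}v.$$

Since $H\le1$,

$$S^2\le Hm\le m\le vS\le v^2,\qquad Q\le S.\tag{5}$$

The variable $Y_h=W\mathbf 1\{I\le h\}$ lies in $[0,h]$ and has mean $S(h)$. Its variance is at most $\sigma^2(h)$, with equality for equal rewards. From $d\sigma^2=(u-2S(u))\,dS(u)$ and $0\le S(u)\le u$, we get

$$|\sigma^2(h)-\sigma^2(v)|\le\max\{h,v\}\,|S(h)-S(v)|.\tag{6}$$

The same inequality holds for $m$.

For any selection of items, let $T(v)$ be the total selected weight with ratio at most $v$. We call $v$ a *layer*. The identity $R=\int_0^\infty W\mathbf 1\{I\le v\}v^{-2}\,dv$ for $I<\infty$ gives

$$\text{reward}=\int_0^\infty T(v)\frac{dv}{v^2},\qquad U_n(c)=\int_0^\infty\min\{c,nS(v)\}\frac{dv}{v^2}.\tag{7}$$

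For the second formula, set $\lambda=1/h$ in (1) and use $\mathbb E(R-W/h)_+=\int_0^hS(v)v^{-2}\,dv$.

Let $Z(v)$ be the total weight of all $n$ items with ratio at most $v$. Always $T(v)\le\min\{c,Z(v)\}$. Packing in increasing order of ratio attains equality in all layers if one item may be split. Hence

$$0\le\int_0^\infty\mathbb E\min\{c,Z(v)\}\frac{dv}{v^2}-P_n(c)\le1.\tag{8}$$

**Proposition 1 (Prophet gap).** *Let $nS(\epsilon)=c$ and $\gamma,\eta\in(0,\frac12]$. Suppose that $|S(v)-S(\epsilon)|\ge\gamma S(\epsilon)t$ whenever $t=|v/\epsilon-1|\le\eta$. Then $U_n(c)-P_n(c)$ is bounded by a constant depending only on $\gamma$ and $\eta$.*

*Proof.* Here $C$ may depend on $\gamma$ and $\eta$. By (7) and (8), it suffices to bound $\int\ell(v)v^{-2}\,dv$, where $\ell(v)=\mathbb E(Z(v)-c)_+$ for $v\le\epsilon$ and $\ell(v)=\mathbb E(c-Z(v))_+$ for $v\ge\epsilon$. With $d=|c-nS(v)|$ and $\bar Z=Z(v)-\mathbb EZ(v)$,

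$$\ell(v)\le\min\{(\mathbb E\bar Z^2)^{1/2},\ \mathbb E\bar Z^2/d,\ \mathbb E\bar Z^4/d^3\}.$$

Also $\mathbb E\bar Z^2\le nm(v)\le v(c+d)$ and $\mathbb E\bar Z^4\le3(\mathbb E\bar Z^2)^2+v^2\,\mathbb E\bar Z^2$.

For $v\le(1-\eta)\epsilon$ we have $d\ge\gamma\eta c$, so these layers contribute at most $nQ(\epsilon)/(\gamma\eta c)\le C$. For $v\ge(1+\eta)\epsilon$, monotonicity gives $\ell(v)\le\ell((1+\eta)\epsilon)\le C\epsilon$, so these also contribute at most $C$.

Finally, let $t\le\eta$ and $N=c/\epsilon$. If $N\le1$, then $\ell\le c\le\epsilon$. If $N>1$, the inequality $d\ge\gamma ct$ gives

$$\ell(v)\le C\epsilon\big(1+\min\{\sqrt N,\,N^{-1}t^{-3}\}\big).$$

The minimum has integral $3/2$ over $t>0$, which completes the proof. ∎

## 4. A reoptimized policy with a reserve

Let $A\ge6$ be an absolute integer, to be fixed in Lemma 1. Suppose that capacity $x>0$ and $k$ periods remain, counting the current one. The policy $\pi_A$ solves

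$$K\,S(h)+Ah=x,\qquad K=k+A,\tag{9}$$

and accepts the current item if $I\le h$. The solution $h$ is unique. An accepted item has $W\le h\le x/A$, so the policy is feasible and the capacity stays positive. The term $Ah$ holds back room for $A$ of the heaviest items that the policy is currently willing to take.

### 4.1. Preliminary observations

Fix a layer $v$ with $m(v)>0$ and a parameter $\beta\in(0,1]$. Set

$$a=a(v)=\max\{\sigma^2(v),\beta m(v)\}\le m(v).$$

The parameter $\beta$ enters only the analysis. In state $(K,x)$, define

$$e=S(h)-S(v),\qquad y=x-KS(v)-Av=Ke+A(h-v).\tag{10}$$

The last two summands have the same sign. The next value of $y$ is

$$y'=y+S(v)-Y_h=z-\xi,\qquad z=y-e,\quad \xi=Y_h-S(h).$$

Thus $|z|=|y|-|e|$ and $z_-=y_--e_-$. All expectations in this subsection are conditional on the current state. Jensen's inequality gives

$$\ell:=\mathbb Ey'_--z_-=\mathbb Ey'_-+e_--y_-\ge0.$$

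For $t\ge0$ and $D>0$, introduce

$$g_j(t,D)=D\int_0^\infty u^je^{-ut-Du^2/2}\,du,\qquad g=g_0.$$

Then $\partial_tg_j=-g_{j+1}$ and $\partial_Dg_j=g_j/D-g_{j+2}/2$. With $w=t+\sqrt D$, the quantity $ut+Du^2/2$ lies between $uw-\frac12$ and $uw+(uw)^2/2$. Therefore

$$g_j\asymp D/w^{j+1}\quad(0\le j\le4).\tag{11}$$

Dropping either term of the exponent gives $g\le\min\{D/t,2\sqrt D\}$. Integration by parts gives $tg+Dg_1=D$ and $tg_1+Dg_2=g$, so

$$g_1\ge1-2t/\sqrt D,\qquad D\,\partial_Dg=tg_1+\tfrac12Dg_2.\tag{12}$$

**Lemma 1 (One step).** *If $A$ is a sufficiently large absolute constant, then in every state*

$$\mathbb E\,g\big(|y'|+Av,(K-1)a\big)+2g_1\big(Av,(K-1)a\big)\,\ell\le g\big(|y|+Av,Ka\big).$$

*Proof.* The constants in this proof do not depend on $A$. Put $t=|y|+Av$, $b=\max\{h,v\}$, and $w=t+\sqrt{Ka}$. By (5) and (10),

$$t\ge K|e|+Ab,\qquad |e|\le b,\qquad|\xi|\le b,\qquad a\le v^2\le bw.$$

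Consider the rectangle $[t-2b,t+2b]\times[(K-1)a,Ka]$. Since $b\le t/6$, estimate (11) gives $g_j\asymp Ka/w^{j+1}$ throughout it. Hence $|\partial_tg_2|\le C/w^2$ and $|\partial_Dg_2|\le C/w^3$ there, and $g_2$ oscillates by at most $Cb/w^2$. Let $\bar g$ be the maximum of $g_2$ on the rectangle.

First consider the mean displacement. Integrate along the segment $(t-\tau|e|,(K-\tau)a)$, $0\le\tau\le1$, and use (12). For an absolute $c_1>0$,

$$\begin{aligned}g(t,Ka)-g(t-|e|,(K-1)a)&=\int_0^1\Big\{\frac{t-K|e|}{K-\tau}\,g_1+\frac a2g_2\Big\}d\tau\\&\ge\frac a2\bar g+(c_1A-C)\frac{ab}{w^2}.\end{aligned}\tag{13}$$

Next consider the noise. The function

$$\phi(u)=g(|u|+Av,(K-1)a)+2g_1(Av,(K-1)a)\,u_-$$

is continuously differentiable, because the two kinks at zero cancel. Between $z$ and $y'$, its second derivative is at most $\bar g$ almost everywhere. By (6), $\operatorname{Var}\xi\le a+b|e|$. Moreover,

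$$b|e|\bar g\le Cb\,\frac tK\,\frac{Ka}{w^3}\le C\frac{ab}{w^2}.$$

Taylor's formula now gives $\mathbb E\phi(y')\le\phi(z)+a\bar g/2+Cab/w^2$. Since $|z|+Av=t-|e|$, combining this with (13) proves the lemma for large $A$. ∎

We fix such an $A$ from now on. The next lemma controls the end of the horizon.

**Lemma 2 (Remaining loss).** *From a state with $y\ge-2v$, the expected sum of $e_-$ over the remaining periods is at most $3Km(v)/v$.*

*Proof.* Let $\psi(y)=((y+2v)_-)^2$. We claim that in every state

$$v\,e_-\le3m(v)+\psi(y)-\mathbb E\psi(y').\tag{14}$$

If $y\ge0$, then $e_-=0$ and $y'\ge y-h\ge y-v-y/A\ge-v$. Thus $\psi(y')=0$, and (14) holds.

If $y<0$, then $h<v$ and $\operatorname{Var}\xi\le m(v)$. So $\mathbb E\psi(y')\le\psi(z)+m(v)$, and $\psi(z)\le\psi(y)$. When $h\ge v/2$, we have $e_-\le m(v)/h\le2m(v)/v$, which gives (14). When $h<v/2$, we have $|z|\ge A(v-h)\ge3v$, so $\psi(y)-\psi(z)\ge2ve_-$, and (14) follows again.

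Now sum (14) over the remaining periods, noting that $\psi$ vanishes at the starting state. ∎

### 4.2. Analysis of the layers

For the problem with horizon $n$ and capacity $c$, put $K=n+A$ and

$$\Gamma(v)=\frac{Ka(v)}{\max\{|c-KS(v)|,\ \frac12\sqrt{Ka(v)}\}},\qquad E(v)=\min\{\Gamma(v),\,\Gamma(v)^{2/3}v^{1/3}\}.$$

The function $\Gamma$ is continuous. Let $G(v)=nS(v)-\mathbb ET(v)$ be the expected weight that $\pi_A$ rejects in layer $v$.

**Lemma 3 (Layer bound).** *For every $v>0$,*

$$G(v)\le(c-KS(v)-Av)_-+\tfrac12\Gamma(v)+\frac C\beta E(v).$$

*Proof.* If $m(v)=0$, then $G(v)=0$. Otherwise, index the states by $j=K,K-1,\dots,A$, where $j=A$ is terminal. Then $G(v)=\mathbb E\sum_{j>A}(e_j)_-$. The initial value $g(|y_K|+Av,Ka)$ is at most $\Gamma$.

Let $\Lambda\ge4A$. Let $\tau$ be the first index $j>A$ at which

$$(j-1)a\le\Lambda^2v^2\quad\text{and}\quad|y_j|\le2v,$$

with $\tau=A$ if there is none.

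If $|y_j|>2v$, the next step cannot change the sign of $y$. Indeed, $y'\ge y-v-y/A$ for positive $y$, and $y'\le y+v$ always. In that case $\ell_j=0$. At every other step before $\tau$, (12) gives $g_1(Av,(j-1)a)\ge1-2A/\Lambda$. Lemma 1 and optional stopping therefore yield

$$\mathbb E\,g(|y_\tau|+Av,\tau a)+2(1-2A/\Lambda)\,\mathbb E\sum_{j>\tau}\ell_j\le\Gamma.\tag{15}$$

The definition of $\ell_j$ telescopes, so

$$\mathbb E\sum_{j>\tau}(e_j)_-\le(y_K)_-+\tfrac12\Gamma+2A\Gamma/\Lambda.$$

On $\{\tau>A\}$, Lemma 2 bounds the conditional expectation of the remaining sum by $3\tau a/(\beta v)$. Since $\tau a\le2\Lambda^2v^2$, this is at most $6\Lambda^2v/\beta$. By (11), it is also at most $C\Lambda\beta^{-1}g(|y_\tau|+Av,\tau a)$. Using (15) again,

$$G(v)\le(y_K)_-+\tfrac12\Gamma+C\Gamma/\Lambda+C\beta^{-1}\min\{\Lambda^2v,\Lambda\Gamma\}.$$

Take $\Lambda=4A\max\{1,(\Gamma/v)^{1/3}\}$. ∎

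**Proposition 2 (Residual bound).** *Let $\mathcal B=\{v\le c:\ c/2\le KS(v)\le2c\}$, and let $V^{\pi_A}_n(c)$ be the expected reward of $\pi_A$. Then*

$$\Delta_n(c)\le U_n(c)-V_n^{\pi_A}(c)\le\frac C\beta+\int_{\mathcal B}\Big\{\frac12\Gamma(v)+\frac C\beta E(v)\Big\}\frac{dv}{v^2}.$$

*Proof.* By (7), we must integrate $\min\{c,nS(v)\}-\mathbb ET(v)$ against $dv/v^2$. Let $h_0\le c$ be the initial threshold. For $v\le h_0$, the integrand is at most $G\le\Gamma/2+CE/\beta$. For $v\ge h_0$, Lemma 3 bounds it by

$$c-\mathbb ET(v)=c-nS(v)+G(v)\le2Av+\Gamma/2+CE/\beta.\tag{16}$$

Let $v_1$ be the least $v\ge h_0$ with $\Gamma(v)\le3v$. If $KS(v)\ge2c$, then $\Gamma(v)\le2m(v)/S(v)\le2v$. If $KS(c)\le2c$, then $\Gamma(c)\le2\sqrt{Km(c)}\le3c$. Hence $v_1\le c$, and $KS(v)\le2c$ for $v<v_1$.

On $[h_0,v_1)$ we have $v\le E(v)$, so the term $2Av$ is absorbed. The left side of (16) is nonincreasing in $v$. It is therefore at most $Cv_1/\beta$ for $v\ge v_1$, and these layers contribute at most $C/\beta$.

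It remains to remove the layers with $KS(v)<c/2$. There $E\le\Gamma\le2Km/c$. Since $Q\le S$, the integral of $\Gamma/v^2$ over these layers is at most $1$. ∎

## 5. A logarithmic regret bound for every distribution

We prove Theorem 1 by averaging Proposition 2 with $\beta=1$, so that $a=m$.

**Averaging over the capacity.** Apply the proposition at each capacity $x\le c$, use $E\le\Gamma$, and exchange the integrals. Only layers with $v\le c$ and $KS(v)\le2c$ occur, and their total $dQ$-mass is at most $2c/K$. For each such layer, $S^2\le m$ gives

$$\int_{KS/2}^{2KS}\frac{dx}{\max\{|x-KS|,\frac12\sqrt{Km}\}}\le C(1+\log K).$$

Since $dQ=m\,v^{-2}dv$, this proves the second inequality in (2).

**Summing over the horizon.** Now let $K=k+A$ range over $A<K\le n':=n+A$. Write $\Gamma_K$, $E_K$, and $\mathcal B_K$ for the corresponding objects. All the sets $\mathcal B_K$ lie in

$$[v_0,c]=\{v\le c:S(v)\ge c/(2n')\}.$$

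If this interval is empty, then $\Delta_k\le C$ for all $k\le n$, and we are done. Otherwise, define on it

$$K_v=\frac c{S(v)},\qquad\theta=\frac m{vS}\in(0,1],\qquad\lambda=\log\frac{c^2}m.$$

The function $\lambda$ is nonincreasing, and (5) gives $0\le\lambda\le2\log(2n')$.

If $v\in\mathcal B_K$, then $K_v/2\le K\le2K_v$, and

$$\frac{\Gamma_K(v)}K\le\frac{\theta v}{\max\{|K-K_v|,\omega\}},\qquad\omega=\frac{\sqrt{K_vm/8}}S\ge\frac12.$$

Moreover, $K_v/\omega=(8cS/m)^{1/2}\le\sqrt8\,e^{\lambda/4}$, because $S\le\sqrt m$. Sum over the integers $K$ with $v\in\mathcal B_K$, on both sides of $K_v$, and use $E_K\le\Gamma_K^{2/3}v^{1/3}$. This gives

$$\sum_K\frac{\Gamma_K(v)}K\le\theta v\Big(\frac\lambda2+C\Big),\qquad\sum_K\frac{E_K(v)}K\le C\theta^{2/3}v.\tag{17}$$

We have $K\le2c/S$ and $\theta\,dv/v=dQ/S$. So the first bound in (17) yields

$$\sum_{k\le n}\Delta_k\le Cn+Cc(1+\log n)\int_{v_0}^c\frac{dQ}{S^2}.$$

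Because $S\ge\max\{Q,c/(2n')\}$, the last integral is at most $4n'/c$. This proves the first inequality in (2).

**The sharp constant.** Proposition 2 and (17) give

$$\sum_{k\le n}\frac{\Delta_k}{k+A}\le C\log n'+\int_{v_0}^c\Big\{\frac{\lambda\theta}4+C\theta^{2/3}\Big\}\frac{dv}v.\tag{18}$$

On $[v_0,c]$, the functions $S$, $m$, and $\theta$ are positive, continuous, and of bounded variation. From $dm=v\,dS$ we obtain $d\log S=\theta\,d\log m$. Differentiating $\log\theta=\log m-\log v-\log S$ then gives

$$\theta\,\frac{dv}v=\theta(1-\theta)\,d\log m-d\theta.$$

Since $\theta(1-\theta)\le\frac14$ and $d\log m=-d\lambda$, we have the inequalities of measures

$$\theta\frac{dv}v\le-\frac{d\lambda}4-d\theta,\qquad\theta^{2/3}\frac{dv}v\le-d\lambda-\frac32\,d(\theta^{2/3}).$$

Integration by parts shows that $-\int\lambda\,d\theta\le\lambda(v_0)$. The integral in (18) is therefore at most

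$$\frac{\lambda(v_0)^2}{32}+C(1+\lambda(v_0))\le\frac18\log^2n+C(1+\log n).$$

Finally, $\Delta_k\le k$. Replacing $1/(k+A)$ by $1/k$ thus adds at most $\sum_{k\le n}A/(k+A)\le C(1+\log n)$. This proves (3). ∎

## 6. Equal rewards: every horizon and exact constants

In this section $I=W$ and $H=pF$.

### 6.1. A local estimate

Let $s=S(\epsilon)>0$, $c=ns$, and $N=c/\epsilon$. Write $\sigma^2=\sigma^2(\epsilon)$ and $t=|v/\epsilon-1|$. For $q>0$ and $L\ge2$, consider the one-sided conditions

$$|S(v)-s|\ge(1-Lt)\,q\epsilon t\quad\text{for }t\le1/L,\tag{U}$$

$$|S(v)-s|\le(1+Lt)\,q\epsilon t\quad\text{for }t\le1/L.\tag{L}$$

**Proposition 3 (Local estimate).** *Suppose that $N\ge1$, $\sigma^2\ge\epsilon s/L$, and $s/L\le q\epsilon\le Ls$. Put $\kappa_q=\sigma^2/(2q\epsilon^2)$. There is a constant $C_L$, depending only on $L$, for which the following hold.*

1. *Under (U), $U_n-P_n\le C_L$ and $U_n-V_n^{\pi_A}\le\kappa_q\log N+C_L$.*
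2. *Under (L), $\Delta_n\ge\kappa_q\log N-C_L$.*
3. *Under (U) and $H(\epsilon)\le Ls/\epsilon$, the policy $\widehat\pi$ earns at least $U_n-\kappa_q\log N-C_L$.*

In the proofs, $C$ may depend on $L$. Note that $1/C\le\kappa_q\le C$.

*Proof of part 1.* For $t\le\eta:=1/(2L)$, condition (U) gives $|S(v)-s|\ge st/(2L)$. So Proposition 1 applies.

For the second claim, use Proposition 2 with $\beta=1/L$. Then $a(\epsilon)=\sigma^2$, and (6) gives $a(v)\le\sigma^2+2\epsilon|S(v)-s|$ for $t\le\eta$. We may assume that $n\ge8L^2A$, since $U_n\le n$. Also,

$$|c-KS(v)|\ge K|S(v)-s|-As.$$

For $t>\eta$, this is at least $c/(8L^2)$. Those layers of $\mathcal B$ contribute at most $C$, because $Q\le2c/K$ on $\mathcal B$.

For $t\le\eta$, we have $\Gamma\le2\sqrt{Ka}\le C\epsilon\sqrt N$ on $\mathcal B$. If in addition $t\ge t_0:=4LA/\sqrt N$, then $As/(K|S(v)-s|)\le2LA/(Nt)\le\frac12$, and

$$\Gamma(v)\le\Big(\frac{\sigma^2}{|S(v)-s|}+2\epsilon\Big)\Big(1+\frac C{Nt}\Big)\le\frac{2\kappa_q\epsilon}t+C\epsilon.$$

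Integrating $\Gamma/(2v^2)$ over both sides of $\epsilon$ gives at most $\kappa_q\log N+C$. Finally, $E\le C\epsilon t^{-2/3}$ for $t\le\eta$, so the integral of $E/v^2$ is at most $C$. ∎

For parts 2 and 3, call the item seen with $k$ periods remaining item $k$. Let $X_k$ be the capacity just before it, and let $X_0$ be the final capacity. Let $\chi_k\in\{0,1\}$ be the decision, and put $\chi_k^0=\mathbf 1\{W_k\le\epsilon\}$. Since $U_n=c/\epsilon+n\mathbb E(1-W/\epsilon)_+$, every feasible policy satisfies

$$U_n-\mathbb E\sum_k\chi_k=\frac{\mathbb EX_0}\epsilon+\sum_k\mathbb E\big[|1-W_k/\epsilon|\,;\ \chi_k\ne\chi_k^0\big].\tag{19}$$

Put $k_0=\epsilon/s=n/N\ge1$. We use Rosenthal's inequality for martingale differences $d_j$ (Hall and Heyde 1980, Theorem 2.12):

$$\mathbb E\Big(\sum d_j\Big)^4\le C\,\mathbb E\Big(\sum\mathbb E[d_j^2\mid\text{past}]\Big)^2+C\sum\mathbb Ed_j^4.$$

If $|d_j|\le Ck_0/j$ and $\mathbb E[d_j^2\mid\text{past}]\le Ck_0/j^2$, it gives

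$$\mathbb E\Big(\sum_{j>k}d_j\Big)^4\le C(k_0/k)^2\qquad(k\ge k_0).\tag{20}$$

*Proof of part 2.* Let $k_1=\lceil16L^2k_0\rceil$. We may assume that $n>k_1$, since otherwise $N\le C$. Fix any policy, and set

$$\zeta_k=W_k\chi_k^0-s,\qquad u_k=W_k(\chi_k-\chi_k^0).$$

Then $\sum_k(u_k+\zeta_k)+X_0=0$. The $\zeta_k$ are independent and centered, with variance $\sigma^2$ and $|\zeta_k|\le\epsilon$.

Define a martingale, running in decreasing $k$, by

$$\mu_n=0,\qquad\mu_{k-1}=\mu_k-\gamma_k\zeta_k,\qquad\gamma_k=\frac{\mathbf 1\{k>\tau\}}{q\epsilon^2k}.$$

Here $\tau$ is the first index at which $k\le k_1$ or $\epsilon|\mu_k|>1/(8L)$. The $k$th increment is bounded by $\delta_k=\mathbf 1\{k>k_1\}/(q\epsilon k)$, and $\epsilon(|\mu_k|+\delta_k)\le1/(4L)$ always. For $k>k_1$, orthogonality, (20), and Markov's inequality give

$$\mathbb E\mu_k^2\le\frac{\sigma^2}{q^2\epsilon^4k},\qquad\mathbb E(\epsilon\mu_k)^4\le C\frac{k_0^2}{k^2},\qquad\mathbb P(\tau\ge k)\le C\frac{k_0^2}{k^2}.\tag{21}$$

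Multiply the capacity identity by $\mu_0\le1/\epsilon$ and take expectations:

$$\frac{\mathbb EX_0}\epsilon\ge\mathbb E[\mu_0X_0]=\sigma^2\sum_k\mathbb E\gamma_k-\sum_k\mathbb E[\mu_{k-1}u_k].\tag{22}$$

By (21), the first term on the right is at least $2\kappa_q\log N-C$.

Now substitute (22) into (19). A deviation $\chi_k\ne\chi_k^0$ at weight $w$ contributes at least

$$w\{|1/w-1/\epsilon|-\mu_k\operatorname{sgn}(w-\epsilon)-\delta_k\}.$$

Let $\Psi(y)$ be the larger of the two integrals of $(y-|1/w-1/\epsilon|)_+\,dS(w)$ over $w<\epsilon$ and over $w>\epsilon$. Whatever the policy does, the conditional expected contribution of period $k$ is at least $-\Psi(|\mu_k|+\delta_k)-\Psi(\delta_k)$. For $\epsilon y\le1/(4L)$, condition (L) gives

$$\Psi(y)=\max_\pm\int_0^y\Big|S\Big(\frac\epsilon{1\pm z\epsilon}\Big)-s\Big|\,dz\le\frac{q\epsilon^2y^2}2(1+C\epsilon y).$$

We have $q\le L/k_0$ and $\epsilon\delta_k\le Lk_0/k$. So (21) implies, for $k>k_1$,

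$$\mathbb E[\Psi(|\mu_k|+\delta_k)+\Psi(\delta_k)]\le\frac{\kappa_q}k+C\frac{k_0^{1/2}}{k^{3/2}}.$$

Each of the remaining $k_1$ terms is at most $C/k_0$. The total is at most $\kappa_q\log N+C$, and hence (19) is at least $\kappa_q\log N-C$. ∎

*Proof of part 3.* Run $\widehat\pi$, and put $s_k=X_k/k$. Let $\tau$ be the first index at which $k\le k_1:=\lceil4k_0\rceil$ or $|s_k-s|>s/(8L^2)$. Put $z_k=s_{\max\{k,\tau\}}/s-1$.

For $k>\tau$, condition (U) shows that every solution of $S(h)=s_k$ satisfies $|h/\epsilon-1|\le2L|z_k|$. In particular, $h\le2\epsilon\le X_k$. The policy thus uses such an $h$, and

$$s_{k-1}=s_k-\frac{Y_h-s_k}{k-1}.$$

So $z_k$ is a martingale. By (6), its increments have conditional variance at most $(\sigma^2+2\epsilon s|z_k|)/(s^2(k-1)^2)$. For $k>k_1$, estimate (20) gives $\mathbb Ez_k^4\le C(k_0/k)^2$. It follows that

$$\mathbb E\tau\le Ck_0,\qquad s^2\,\mathbb Ez_k^2\le\sigma^2/k+Cs^2(k_0/k)^{3/2}.$$

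By (U), the conditional cost in (19) of a period $k>\tau$ is

$$\Big|\int_\epsilon^h\Big|\frac1w-\frac1\epsilon\Big|\,dS(w)\Big|\le(1+C|z_k|)\frac{s^2z_k^2}{2q\epsilon^2}.$$

These costs have expected sum at most $\kappa_q\log N+C$.

The rest of (19) equals the expectation of $X_\tau/\epsilon+\tau\,\mathbb E(1-W/\epsilon)_+$ minus the reward of the last $\tau$ periods. Since $X_\tau\le2(\tau+1)s$ and $H(\epsilon)\le L/k_0$, it is at most $C$. ∎

### 6.2. Proof of Theorem 3

**Part (d).** Suppose that $S(\epsilon)=s>0$ and that $F'(\epsilon)\in[0,\infty]$ exists. Then $S'(\epsilon)=p\epsilon F'(\epsilon)$ and $\sigma^2(\epsilon)>0$. Condition (U) holds for any $q<S'(\epsilon)$, and (L) holds for any $q>S'(\epsilon)$, once $L$ is large. Since $\log N=\log n+O(1)$, Proposition 3 gives

$$\Delta_n(ns)/\log n\to\kappa(\epsilon).\tag{23}$$

If $F'(\epsilon)>0$, it also gives $U_n-P_n=O(1)$, so the regret has the same limit.

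By de la Vallée Poussin's theorem (Saks 1937, Chapter IV), $F'$ exists and lies in $(0,\infty]$ at $dF$-almost every point, and hence at $dS$-almost every point. The generalized inverse of $S$ maps Lebesgue measure on $(0,S(\infty))$ to $dS$. This proves (d).

**Part (a).** Suppose that the uniform bound holds. Then (23) gives $\kappa(w)\le M$ at every point of differentiability with $0<S(w)<s_0$, and almost every $w$ is a point of differentiability. The same argument applies to the regret wherever $F'>0$.

Conversely, suppose that $\kappa$ is essentially bounded on $\{0<S<s_1\}$. We may take $s_1<S(\infty)$, so that $H$ stays away from $1$ on that set. By (5), $m\le\sigma^2/(1-H)$. Hence, for some $M'<\infty$,

$$dQ\le M'S'(v)\,dv\le M'\,dS\quad\text{on }\{S<s_1\}.$$

If $c\le s_1n/2$, this set contains $\mathcal B$. On $\mathcal B$ we also have $\sqrt{Km}\ge c/(2\sqrt K)$. Proposition 2 with $\beta=1$ gives

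$$\Delta_n(c)\le C+CM'\int_{c/2}^{2c}\frac{dx}{\max\{|c-x|,\ c/(4\sqrt K)\}}\le C+CM'(1+\log n).$$

**Part (b).** For typical $F$ and $w<\bar w$,

$$(1-\gamma)F(w)\le F(w)-F(\lambda w)\le w^3f(w)\int_{\lambda w}^w\frac{du}{u^3}\le\frac{wf(w)}{2\lambda^2}.$$

Thus $wf\ge\gamma_1F$ for some $\gamma_1>0$. Since $\sigma^2(w)\le pw^2F(w)$, we get $\kappa\le1/(2\gamma_1)$ near zero.

We also get $wS'\ge\gamma_1S$, so $S(w)w^{-\gamma_1}$ is nondecreasing on $(0,\bar w)$. Hence $|S(v)-S(\epsilon)|\ge S(\epsilon)|(v/\epsilon)^{\gamma_1}-1|$ for $v,\epsilon<\bar w$. Proposition 1 therefore applies, with fixed parameters, whenever $c\le nS(\bar w/2)$.

**Part (c).** Let $nS(\epsilon)=c$, so that $\epsilon\to0$. We use the uniform convergence theorem and Karamata's theorem (Bingham et al. 1987, Theorems 1.5.2 and 1.5.11). With $q_0=p\epsilon f(\epsilon)$, they give

$$S'(v)\sim q_0(v/\epsilon)^\alpha\ \text{ uniformly on }[\epsilon/2,2\epsilon],\qquad S(\epsilon)\sim\frac{q_0\epsilon}{\alpha+1},\qquad m(\epsilon)\sim\frac{q_0\epsilon^2}{\alpha+2}.$$

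Also $\sigma^2\sim m(\epsilon)$, since $S^2/m\le H(\epsilon)\to0$.

Thus there are $\delta_n\to0$ and $L=L(\alpha)$ such that, for large $n$, Proposition 3 applies with $q=(1-\delta_n)q_0$ in (U) and $q=(1+\delta_n)q_0$ in (L). In both cases $\kappa_q\to1/(2(\alpha+2))$. The function $S$ is regularly varying with index $\alpha+1$, so $\log N\sim(\log n)/(\alpha+1)$. This proves the first two assertions.

Under the stronger hypothesis on $f$, all the relative errors in $S'$, $m$, and $\sigma^2$ are $O(1/\log n)$. Moreover, $\log N=(\log n)/(\alpha+1)+O(1)$, and $H(\epsilon)\le LS(\epsilon)/\epsilon$ after enlarging $L$. All three parts of Proposition 3 apply, and their bounds agree up to $O(1)$. ∎

## 7. On exceptional horizons

We prove Theorem 2. Constants in this section may depend on $\alpha$.

Choose a smooth probability density supported in $[3/4,1]$, and let $\nu_u$ be the corresponding law scaled by $u$. With $u_j=4^{-j}$ and a normalizing constant $B$, put

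$$dF=B\sum_{j\ge1}u_j^\alpha\big(\nu_{u_j}+\sqrt{u_j}\,\nu_{2u_j}\big).$$

The density is smooth on $(0,\infty)$, and $F(w)\asymp w^\alpha$ near zero. In particular, the first condition of Definition 1 holds for small $\lambda$.

Take $u=u_j$ with $j$ large, and let $n=\lfloor1/S(u)\rfloor\asymp u^{-\alpha-1}$. Call an item *medium* if its weight lies in $[3u/2,2u]$. No weights fall in $(u,3u/2)$ or $(2u,3u)$. We record two facts.

- In each half of the horizon, the number of medium items is binomial with mean of order $u^{-1/2}$. With probability tending to one, their number is therefore of order $u^{-1/2}$ and their total weight is $O(\sqrt u)$.
- The variable $Z(u)$ has mean $1-O(u)$ and variance of order $u$, and its summands are at most $u$. Its contribution from each half therefore satisfies the central limit theorem on the scale $\sqrt u$.

Let $\mathcal A$ be the event that the first half contains of order $u^{-1/2}$ medium items and that its contribution to $Z(u)$ is within $\sqrt u$ of its mean. The two facts give a constant $\gamma>0$ such that $\mathbb P(\mathcal A)\ge\gamma$. They also allow us to choose $\gamma$ so that, given any first half in $\mathcal A$, each of the events

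$$\mathcal E_+=\{Z(u)\ge1\},\qquad\mathcal E_-=\{Z(2u)\le1\}$$

has conditional probability at least $\gamma$.

Suppose that a policy accepts $J_+$ and rejects $J_-$ of the medium items in the first half. These numbers are independent of the second half. The difference $\min\{1,Z(v)\}-T(v)$ is nonnegative in every layer. On $\mathcal E_+$ it is at least $3uJ_+/2$ for $v\in(u,3u/2)$. On $\mathcal E_-$ it is at least $3uJ_-/2$ for $v\in(2u,3u)$.

By (7) and (8), the policy's regret is at least

$$\frac\gamma4\,\mathbb E[J_++J_-;\mathcal A]-1.$$

This is of order $u^{-1/2}\asymp n^{1/(2\alpha+2)}$, uniformly over policies. ∎

## 8. Conclusions and future directions

With one resource and bounded rewards, regularity of the distribution serves only to rule out exceptional horizons and capacities. On average the regret is always at most logarithmic, and the best universal constant in logarithmic mean is $\frac14$.

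Three questions remain open. Theorem 3(a) characterizes the logarithmic bound uniformly over $c\le s_0n$, but we have no such characterization at a single fixed capacity. The bounded optimality gap of $\widehat\pi$ is proved for the densities in the last part of Theorem 3(c), not for the whole typical class. Finally, the layer decomposition relies on ordering items by a single ratio, and we do not know whether Theorem 1 has an analogue for several resources.
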